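\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\St}{St}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Deformation spaces of $G$--trees without finiteness hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
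\maketitle

\begin{abstract}
Clay, and independently Guirardel and Levitt, proved that a deformation space for a finitely generated group is contractible in the Gromov topology if one of its trees has finitely generated vertex groups. We remove both finite generation hypotheses. Every deformation space of cocompact trees, for every group, is contractible, and so is the closure of every irreducible one. For countable groups we show that every deformation space is an absolute retract.
\end{abstract}

Much of what is known about $\Out(F_n)$ comes from its action on a contractible space of trees, the Outer space of Culler and Vogtmann \cite{CV}. Forester's deformation spaces \cite{Fo} are the corresponding objects for other groups. They include the outer spaces of free products \cite{GL2} and the spaces of JSJ decompositions.

By a \emph{$G$--tree} we mean a metric simplicial tree with a minimal, cocompact, isometric action of a group $G$. The $G$--trees having the same elliptic subgroups as a given one form an \emph{unnormalized deformation space} $\X$. The quotient $\D=\X/\R^+$ by scaling is a \emph{deformation space}. We give $\X$ the equivariant Gromov topology, which for irreducible trees is the topology of pointwise convergence of length functions \cite{Pa}.

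Suppose that $G$ is finitely generated. Clay \cite[Theorem 6.7]{Cl} proved that $\D$ is contractible if it is irreducible and contains a tree with finitely generated vertex groups. Guirardel and Levitt \cite[Theorem 6.1]{GL} proved that:
\begin{itemize}
\item[(1)] $\D$ is always contractible in the weak (simplicial) topology;
\item[(2)] $\D$ is contractible in the Gromov topology if it contains a tree with finitely generated vertex groups;
\item[(3)] under the hypothesis of (2), the closure of an irreducible $\D$ is contractible.
\end{itemize}
The two topologies differ in general, so (1) does not dispose of the hypothesis in (2). We show that it can be dropped from both (2) and (3), together with the finite generation of $G$.

\medskip\noindent
\textbf{Theorem \ref{th:contractible}}\quad\textsl{For every group $G$, every deformation space of $G$--trees is contractible in the Gromov topology, and so is its unnormalized version.}

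\medskip\noindent
\textbf{Theorem \ref{th:closure}}\quad\textsl{For every group $G$, the closure $\overline\X$ of an irreducible unnormalized deformation space is contractible. If $G$ is finitely generated, so is $\overline\X/\R^+$.}

\medskip
It follows that the fixed set in $\D$ of an arbitrary subgroup of $\Out(G)$ preserving $\D$ is empty or contractible (Corollary \ref{cor:fixed}). For countable groups we obtain a much stronger property.

\medskip\noindent
\textbf{Theorem \ref{th:AR}}\quad\textsl{For every countable group $G$, every deformation space of $G$--trees is an absolute retract in the Gromov topology, and so is its unnormalized version. In particular these spaces are locally contractible.}

\medskip
For locally finite trees with finitely generated vertex groups the two topologies agree \cite[Proposition 5.4]{GL}, and the local structure is that of a complex. Outside this case Theorem \ref{th:AR} appears to be new even when the vertex groups are finitely generated. It does not extend to closures: Bestvina and Horbez \cite{BH} showed that the closure of Outer space is not locally $4$--connected in rank at least $4$. We do not treat local contractibility for uncountable groups. All three theorems remain true if edge stabilizers are restricted to a class closed under conjugation and passage to subgroups.

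Here is an outline. The proofs in \cite{Cl,GL} map a fixed tree $S$ to a variable tree $T$, which requires a continuous choice of a point of $T$ fixed by each vertex group of $S$. Such a choice need not exist (Example \ref{ex:wreath}). We use edge groups instead. If $S$ is reduced, their fixed points can be chosen continuously, apart from certain ascending loops. We take one copy of $T$ for each vertex of $S$, glue the copies along balls around these points, and shrink the balls. The remaining loops give trees with a fixed end, between which we interpolate by taking a maximum. For Theorem \ref{th:AR} we must contract a neighborhood of a tree that need not be reduced. We build a contraction which has small tracks for the Gromov topology, but is continuous for a finer topology. A nerve argument shows that this is enough, because $\X$ is countable-dimensional.

The gluing along balls is a variant of Skora's deformation of trees \cite{Sk}, as developed in \cite{Cl,GL2,GL}. Its limiting case is a graph of actions in the sense of Levitt \cite{Le}. Base points were defined from axes in \cite{GL}, and Skora's deformation was used to prove local contractibility in \cite{BH}. The nerve argument adapts a method of Haver \cite{Hav}, Addis and Gresham \cite{AG,Gr} and Uspenskij \cite{Us}.

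\section{Preliminaries}\label{sc:pre}

Let $G$ be any group, acting isometrically on an $\R$--tree $T$. See \cite{CM} for the standard facts used here. We write $l_T(g)$ for the translation length of $g$ and $T_g$ for its axis or fixed set. If $g$ is hyperbolic, $g^+$ is its attracting end. A subgroup $H$ is \emph{elliptic} if its fixed set $T_H$ is nonempty. With $t_+=\max\{t,0\}$, we have $d(x,gx)=l_T(g)+2d(x,T_g)$ and
\begin{equation}\label{eq:basic}
l_T(g)=\bigl(d(x,g^2x)-d(x,gx)\bigr)_+,\qquad d(x,T_H)=\tfrac12\sup_{h\in H}d(x,hx)
\end{equation}
for $H$ elliptic. If there is a hyperbolic element, the union of the axes is the unique minimal invariant subtree $T_{\min}$. A minimal tree is the convex hull of any orbit $Go$, and is determined by the function $g\mapsto d(o,go)$.

Let $p_A$ be the nearest point projection to a closed subtree $A$. For $t\in[0,\infty]$ let $[x,y]_t$ be the point of $[x,y]$ at distance $\min\{t,d(x,y)\}$ from $x$. The map $x\mapsto[x,p_A(x)]_t$ is $1$--Lipschitz. We also have
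\begin{align}
d([x,y]_t,A)&=\max\{0,\ d(x,A)-t,\ d(y,A)-d(x,y)+t\}\quad\text{for }t\le d(x,y),\label{eq:seg}\\
d(p_A(x),y)&=\max\{d(y,A),\ d(x,y)-d(x,A)\}.\label{eq:proj}
\end{align}

We consider $G$--trees up to equivariant isometry, and subdivide them so that there are no inversions. A $G$--tree other than a point has hyperbolic elements. It is \emph{irreducible} if $G$ fixes no point or end and preserves no line. Fix a class $\A$ of subgroups closed under conjugation and passage to subgroups, for instance the class of all subgroups. Throughout, $\X$ is the set of $G$--trees with edge stabilizers in $\A$ and the same elliptic subgroups as one given such tree.

Between any two trees of $\X$ there are equivariant Lipschitz maps in both directions. By cocompactness they are quasi-isometries. So the trees of $\X$ have the same ends, and the points $g^+$ correspond. Suppose that some tree of $\X$ is a point or a line. The kernel of the action is normal and elliptic, hence acts trivially on every tree of $\X$, and the quotient is trivial, $\Z$ or infinite dihedral. Then $\X$ is a point or a ray and $\D$ is a point. \emph{We exclude these cases from now on.}

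\section{Topology on deformation spaces}\label{sc:top}

The \emph{Gromov topology} on a set of trees with $G$--actions is defined as follows \cite{Pa,GL}. A basic neighborhood of $T$ is given by finite sets $K\subset T$, $P\subset G$ and a number $\epsilon>0$. It consists of the trees $T'$ admitting a map $x\mapsto x'$ from $K$ to $T'$ with $|d(x',gy')-d(x,gy)|<\epsilon$ for all $x,y\in K$ and $g\in P$. We write $\overline\X$ for the closure of $\X$ among minimal $\R$--trees having a hyperbolic element. For finitely generated $G$ these are all the nontrivial minimal $\R$--trees.

\begin{definition}
A \emph{family} over a topological space $Z$ consists of $\R$--trees $T_z$ with $G$--actions and points $o(z)\in T_z$, for $z\in Z$, such that $T_z$ is the convex hull of $Go(z)$ and $d(o,go)$ is continuous on $Z$ for each $g\in G$. A section $z\mapsto x(z)\in T_z$ is \emph{continuous} if $d(x,go)$ is continuous for each $g\in G$.
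\end{definition}

\begin{lemma}\label{lm:sections}
In any family the following hold, where $x,y$ are continuous sections.
\begin{itemize}
\item[(a)] Every point of every $T_z$ lies on a continuous section.
\item[(b)] Let $A_z\subset T_z$ be closed subtrees with $d(go,A)$ continuous for all $g$. Then $d(x,A)$ is continuous and $p_A(x)$ is a continuous section.
\item[(c)] The functions $d(x,y)$ and $l_T(g)$ are continuous. So are the sections $gx$, $p_{T_g}(x)$, and $[x,y]_t$ for continuous $t\colon Z\to[0,\infty]$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:seg}, a section of the form $x'=[go,g'o]_t$ with $t$ constant is continuous, and $d(x',A)$ is continuous for every $A$ as in (b). Each point of $T_z$ lies on such a section, which gives (a). Given $x$ and $z_0$, choose $x'$ with $x'(z_0)=x(z_0)$. Taking $A=\{x\}$ shows that $d(x,x')\to0$ as $z\to z_0$. Hence $d(x,A)$ is continuous at $z_0$ for every $A$ as in (b), and \eqref{eq:proj} completes the proof of (b). For (c), apply (b) to $A=\{y\}$ and $A=T_g$, and use \eqref{eq:basic} and \eqref{eq:seg}.
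\end{proof}

\begin{lemma}\label{lm:gromov}
\begin{itemize}
\item[(a)] If every tree of a family has a hyperbolic element, then $z\mapsto(T_z)_{\min}$ is continuous for the Gromov topology.
\item[(b)] Every convergent net of minimal trees has a subnet which, together with the limit, forms a family.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Near $z_0$ some fixed $g$ is hyperbolic, so the minimal subtrees with base point $p_{T_g}(o)$ form a family near $z_0$. Extend a finite subset of $(T_{z_0})_{\min}$ to continuous sections of this family and apply Lemma \ref{lm:sections}(c).

(b) Let $T_i\to T$ and $o\in T$. Index the subnet by the triples $(i,P,\epsilon)$ for which $T_i$ lies in the neighborhood given by $\{o\},P,\epsilon$, and take $o'$ as base point. The parameter space is this directed set with a limit point added.
\end{proof}

Call a choice of points $c_T\in T$, for $T$ in a set $\mathcal S$ of minimal trees, \emph{continuous} if it is a continuous section of every family of trees from $\mathcal S$. By Lemma \ref{lm:gromov}(b), the pointed trees $(T,c_T)$ then form a family over $\mathcal S$ itself.

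\section{Deforming trees}\label{sc:deform}

Let $S$ be a $G$--tree, possibly a point, and let $T$ be an $\R$--tree with a $G$--action. \emph{Gluing data} assign to each oriented edge $e$ of $S$ a point $a_e\in T$ and numbers $R_e=R_{\bar e}\in[0,\infty]$ and $\ell_e=\ell_{\bar e}\in[0,\infty)$. The assignment is equivariant, so $G_e$ fixes $a_e$. For each $e$ we require one of the following:
\[
\text{(i)}\quad \ell_e=0\text{ and }a_e=a_{\bar e};\qquad\qquad\text{(ii)}\quad\ell_e>0\text{ and }R_e=0.
\]
Take a copy $T^v=\{x^v: x\in T\}$ of $T$ for each vertex $v$ of $S$. Let $e$ run from $v$ to $w$. In case (i), identify $x^v$ with $x^w$ for all $x$ in the closed ball of radius $R_e$ about $a_e$. In case (ii), join $a_e^v$ to $a_{\bar e}^w$ by a new segment of length $\ell_e$. Call the result $Y$. The group acts on it by $g(x^v)=(gx)^{gv}$. If all $R_e$ are infinite then $Y=T$.

Gluing two $\R$--trees along a closed subtree gives an $\R$--tree. By induction over finite subtrees of $S$, the space $Y$ is an $\R$--tree containing each $T^v$ as a closed subtree. Moreover,
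\begin{equation}\label{eq:between}
\text{if }u\in[v,w],\text{ then every segment from }T^v\text{ to }T^w\text{ meets }T^u.
\end{equation}
For an edge $e$ from $v$ to $w$, in both cases,
\begin{equation}\label{eq:transfer}
p_{T^w}(x^v)=\bigl([a_{\bar e},x]_{R_e}\bigr)^w,\qquad d(x^v,T^w)=\bigl(d(x,a_e)-R_e\bigr)_++\ell_e .
\end{equation}
There is an equivariant map $Y\to T$ which sends $x^v$ to $x$ and the new segment of $e$ linearly onto $[a_e,a_{\bar e}]$. It is $1$--Lipschitz if $\ell_e\geq d(a_e,a_{\bar e})$ for all $e$.

\begin{lemma}\label{lm:inX}
Suppose $T\in\X$, and $S$ is obtained from a tree of $\X$ by collapsing a possibly empty set of orbits of edges. Then $Y_{\min}\in\X$.
\end{lemma}

\begin{proof}
The map $Y\to T$ shows that a subgroup elliptic in $Y$ is elliptic in $T$. A subgroup elliptic in $T$ fixes a vertex $v$ of $S$, and hence a point of $T^v$.

As $T$ has finitely many edge lengths, the distances from $a_e$ to vertices take finitely many values below any bound. So the points $a_e$ and the boundary points of the balls lie in finitely many orbits. After subdividing $T$ at these points, $Y$ is a simplicial tree with finitely many edge lengths. Each edge stabilizer of $Y$ fixes an edge of $T$ or of $S$, so it lies in $\A$. Finally, $Y_{\min}$ is the image of an equivariant map from $T$ taking edges to segments, so it is cocompact.
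\end{proof}

We need a second deformation, for trees with a fixed end. Let $H$ be a group, $\chi\colon H\to\R$ a homomorphism with infinite cyclic image, and $\Omega$ a nonempty $H$--set with finitely many orbits. A \emph{merging function} is a symmetric function $m\colon\Omega\times\Omega\to\R$, with values in finitely many cosets of $\chi(H)$, such that
\[
m(\omega,\omega'')\le\max\{m(\omega,\omega'),m(\omega',\omega'')\},\qquad m(h\omega,h\omega')=m(\omega,\omega')+\chi(h).
\]
Take the rays $\{\omega\}\times[m(\omega,\omega),\infty)$, and identify $(\omega,r)$ with $(\omega',r)$ when $r\ge m(\omega,\omega')$. This gives a simplicial tree $Y(m)$ with finitely many edge lengths, on which $H$ acts by $h(\omega,r)=(h\omega,r+\chi(h))$. The distance between the initial points of the rays $\omega$ and $\omega'$ is
\begin{equation}\label{eq:merge}
2m(\omega,\omega')-m(\omega,\omega)-m(\omega',\omega').
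\end{equation}

\begin{lemma}\label{lm:max}
Let $m,m'$ be merging functions such that $Y(m)$ and $Y(m')$ have the same elliptic subgroups and have edge stabilizers in $\A$. For $s\in[-\infty,\infty]$ put
\[
m_s=\max\{m-s_+,\ m'-(-s)_+\}.
\]
Then $m_s$ is a merging function, $m_{-\infty}=m$ and $m_\infty=m'$. The tree $Y(m_s)$ has the same elliptic subgroups as $Y(m)$ and has edge stabilizers in $\A$.
\end{lemma}

\begin{proof}
The defining conditions pass to maxima and are preserved by adding constants. A subgroup $K$ is elliptic in $Y(m)$ exactly when $m(\omega,k\omega)$ is bounded above for $k\in K$. Indeed such a bound forces $\chi(K)=0$, and then $K$ fixes a point on the ray $\omega$; the converse is clear. This gives the claim on elliptic subgroups. For finite $s$, the equivariant map $Y(m_s)\to Y(m)$ given by $(\omega,r)\mapsto(\omega,r+s_+)$ is injective on edges, which gives the claim on edge stabilizers.
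\end{proof}

\section{Continuity of deformation}\label{sc:continuity}

Fix $S$ and a family $(T_z)$. Gluing data for the $T_z$ are \emph{continuous} if each $a_e$ is a continuous section and each $R_e$ and $\ell_e$ is a continuous function. Let $Y_z$ be the resulting trees.

\begin{proposition}\label{pr:continuity}
Let the gluing data be continuous, let $x,y$ be continuous sections and let $v,w$ be vertices of $S$. Then $p_{T^w}(x^v)=n^w$ for a continuous section $n$, and $d(x^v,y^w)$ is continuous. If each $Y_z$ has a hyperbolic element, then $z\mapsto(Y_z)_{\min}$ is continuous.
\end{proposition}

\begin{proof}
Let $v=v_0,\dots,v_k=w$ be the vertices of $[v,w]$. Project $x^v$ successively to $T^{v_1},\dots,T^{v_k}$. By \eqref{eq:between}, every segment from $x^v$ to $T^w$ passes through these projections in order. By \eqref{eq:transfer} and Lemma \ref{lm:sections}, the projections are continuous sections and the distances between consecutive ones are continuous, including where some $R_e$ is infinite. This proves the first two claims. In particular the convex hulls of the orbits $Go^v\subset Y_z$ form a family, and Lemma \ref{lm:gromov}(a) applies.
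\end{proof}

\section{Continuity of base points and fixed points}\label{sc:base}

\begin{lemma}\label{lm:base}
Let $g,h$ be hyperbolic in the trees of $\X$, and suppose $h^+$ is not an end of the axis of $g$. Then the projection $p_{T_g}(h^+)$ is a continuous choice on $\X$.
\end{lemma}

\begin{proof}
In a given family let $y=p_{T_h}(o)$. At a given parameter, $d(h^ny,T_g)>d(h^{n-1}y,T_g)$ for some $n$. This inequality persists at nearby parameters. Whenever it holds, the ray from $h^ny$ to $h^+$ moves away from $T_g$, so $p_{T_g}(h^+)=p_{T_g}(h^ny)$. Now apply Lemma \ref{lm:sections}.
\end{proof}

The trees of $\X$ are not lines, so such a pair exists. Fix one and call $b_T=p_{T_g}(h^+)$ the \emph{base point}. It is the center of the ideal triangle with vertices $g^+,(g^{-1})^+,h^+$. By Lemmas \ref{lm:gromov} and \ref{lm:base}, the map
\begin{equation}\label{eq:embed}
\X\to\R^G,\qquad T\mapsto\bigl(d(b_T,\gamma b_T)\bigr)_{\gamma\in G}
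\end{equation}
is a topological embedding. Since $l_T(g)$ is positive, continuous and homogeneous, $\D$ is homeomorphic to the retract $\{T: l_T(g)=1\}$ of $\X$. It therefore suffices to prove Theorems \ref{th:contractible} and \ref{th:AR} for $\X$.

\begin{lemma}\label{lm:bridge}
Let $C\le G$ and $g,h\in G$. Suppose that, in the trees of $\X$, the groups $\langle C,g\rangle$ and $\langle C,h\rangle$ are elliptic and $\langle g,h\rangle$ is not. Then there is a continuous choice of points $c_T\in T_C$ on all of $\overline\X$.
\end{lemma}

\begin{proof}
For $x\in T$ let $c(x)$ be the midpoint of the segment from $p_{T_g}p_{T_h}(x)$ to $p_{T_h}p_{T_g}(x)$. In any family, $c$ takes continuous sections to continuous sections. If $T\in\X$, this segment is the bridge between the disjoint subtrees $T_g$ and $T_h$. It lies in $T_C$, because $T_C$ meets both subtrees. Thus
\[
d(c(x),c(x'))=0\quad\text{and}\quad d(c(x),\gamma c(x))=0\qquad(x,x'\in T,\ \gamma\in C).
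\]
By Lemmas \ref{lm:gromov}(b) and \ref{lm:sections}(a), these identities pass to every $T\in\overline\X$. Put $c_T=c(x)$.
\end{proof}

A $G$--tree is \emph{reduced} if the endpoints of an edge $e$ lie in the same orbit whenever $G_e$ equals the stabilizer of one of them \cite{Fo}. Collapsing the orbit of an edge that violates this condition does not change the elliptic subgroups. So $\X$ contains a reduced tree $S$.

Call an edge of $S$ \emph{ascending} if it has the form $e=[v,tv]$ with $G_e=G_v$. Then $G_v\le tG_vt^{-1}$. As there are no inversions, $t$ is hyperbolic, with axis $\bigcup_n t^ne$. An ascending edge is \emph{exceptional} if no ascending edge from another orbit meets it. Thus the exceptional edges project to pairwise disjoint loops in $S/G$.

\begin{proposition}\label{pr:edge}
If $e$ is an edge of the reduced tree $S$ which is not exceptional, there is a continuous choice on $\X$ of a point $c_e\in T_{G_e}$. If $e$ is not ascending, there is such a choice on $\overline\X$.
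\end{proposition}

\begin{proof}
If $e=[v,w]$ is not ascending, choose $g\in G_v\setminus G_e$ and $h\in G_w\setminus G_e$. Their fixed sets in $S$ are separated by $e$, so Lemma \ref{lm:bridge} applies with $C=G_e$.

Otherwise $e=[v,tv]$, and there is an edge $e'=[v,sv]$ in another orbit with $G_e=G_{e'}=G_v$. The axes of $s$ and $t$ in $S$ share no edge, so $s^+$ is not an end of the axis of $t$. If $G_v$ fixes $x\in T$, then it fixes $t^nx$ and $s^nx$ for all $n\ge0$. Hence it fixes the line from $t^+$ to $s^+$ pointwise. This line contains $p_{T_t}(s^+)$, which is continuous by Lemma \ref{lm:base}.
\end{proof}

The conclusion can fail for exceptional edges. The same example shows that fixed points of vertex groups cannot always be chosen continuously.

\begin{example}\label{ex:wreath}
Let $G=\Z\wr\Z=\Z[t^{\pm1}]\rtimes\langle t\rangle$. Let $A$ be the group of Laurent polynomials $\sum c_jt^j$ with $2^{-j}\mid c_j$ for all $j<0$. Let $A_k\le A$ be given by the further conditions $2^{k-j}\mid c_j$ for $j<-k$. Then $G$ is an ascending HNN extension of $A$ and of each $A_k$, and $t^nA\subset A_k$ exactly when $n\ge k$. So the Bass--Serre trees $T$ and $T_k$, with edges of length one, have the same elliptic subgroups. Each element of $A$ lies in $A_k$ for large $k$, so $T_k\to T$ as pointed trees. However, the fixed set of $A$ in $T_k$ is at distance $k$ from the base vertex.
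\end{example}

\section{Contractibility of deformation spaces}\label{sc:contract}

\begin{theorem}\label{th:contractible}
For every group $G$, the spaces $\X$ and $\D$ are contractible in the Gromov topology.
\end{theorem}

\begin{proof}
Let $S\in\X$ be reduced, and write $|e|$ for the length of an edge. Let $\bar S$ be obtained from $S$ by collapsing the exceptional edges. We contract $\X$ to $S$ in two stages.

\emph{Stage 1.} Choose the points $c_e$ of Proposition \ref{pr:edge} for one edge in each orbit of edges of $\bar S$, and extend equivariantly with $c_{\bar e}=c_e$. Glue copies of $T$ over $\bar S$ with $a_e=c_e$. First keep $\ell_e=0$ and decrease all $R_e$ from $\infty$ to $0$. Then increase $\ell_e$ from $0$ to $|e|$. By Lemma \ref{lm:inX} and Proposition \ref{pr:continuity}, the minimal subtrees give a homotopy in $\X$ starting at the identity.

\emph{Stage 2.} Let $u$ run over representatives of the orbits of vertices of $\bar S$. Let $S_u\subset S$ be the preimage of $u$, and choose a vertex $v\in S_u$. Let $\Omega_u$ be the disjoint union of $G_u$ and the set of oriented edges of $\bar S$ leaving $u$. This $G_u$--set has finitely many orbits. It maps equivariantly to $T$ by $g\mapsto gb_T$ and $e\mapsto c_e$. It maps to $S_u$ by sending $g$ to $gv$ and $e$ to its origin. Call the images \emph{marked points}.

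Suppose that for each $u$ we have a simplicial tree $Y_u$ with an action of $G_u$, spanned by an equivariant image of $\Omega_u$. Place translates of the $Y_u$ at the vertices of $\bar S$, and join the marked points $e$ and $\bar e$ by a segment of length $|e|$. The resulting tree collapses onto $\bar S$. So its elliptic subgroups are the conjugates of the elliptic subgroups of the $Y_u$. As in Lemma \ref{lm:inX}, its minimal subtree lies in $\X$ provided that each $Y_u$ has finitely many edge lengths, edge stabilizers in $\A$, and the same elliptic subgroups as $S_u$.

Each distance between marked points in this tree is a finite sum, determined by $\bar S$, of lengths $|e|$ and distances between marked points of the $Y_u$. By Lemma \ref{lm:gromov}(a), the minimal subtree varies continuously if the latter distances do. At the end of Stage 1 we may take $Y_u$ to be the subtree of $T$ spanned by the marked points. If $Y_u=S_u$ for all $u$, we obtain $S$. It remains to deform each $Y_u$ to $S_u$, continuously in $T$.

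If $S_u$ is a point, then $G_u$ is elliptic in $Y_u$, and we scale $Y_u$ down to a point.

Otherwise $S_u$ is the Bass--Serre tree of an ascending HNN extension $G_u=\langle G_v,t\rangle$. The group $G_u$ fixes the end $t^+$ in both $S_u$ and $Y_u$. First rescale $Y_u$ continuously, so that $t$ has the same translation length in both trees. In each tree let $\hgt$ be a Busemann function increasing towards $t^+$. Then $\hgt(gx)=\hgt(x)+\chi(g)$, where $\chi\colon G_u\to\R$ vanishes on $G_v$ and takes $t$ to $l_S(t)$. In $T$, normalize $\hgt$ to vanish at $o'=p_{T_t}(b_T)$. Before rescaling, and with $x'=p_{T_t}(x)$,
\[
\hgt(x)=\frac{d(tx',o')^2-d(t^{-1}x',o')^2}{4\,l_T(t)}-d(x,x').
\]
So the heights of the marked points depend continuously on $T$.

For marked points $\omega,\omega'$ of $Y_u$ put
\[
m(\omega,\omega')=\tfrac12\bigl(d(\omega,\omega')+\hgt(\omega)+\hgt(\omega')\bigr).
\]
This is the height at which their rays to $t^+$ meet. Up to the action of $G_u$ there are finitely many such rays, and each eventually follows the axis of $t$. Hence $m$ takes values in finitely many cosets of $\chi(G_u)$. It is a merging function, and $Y(m)=Y_u$. In the same way $S_u=Y(m')$, with $m'$ independent of $T$.

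Lemma \ref{lm:max} now gives a path $Y(m_s)$ from $Y_u$ to $S_u$ through trees of the required kind. Each value $m_s(\omega,\omega')$ is continuous in $(T,s)\in\X\times[-\infty,\infty]$. By \eqref{eq:merge}, so are the distances between marked points.
\end{proof}

For the closure one orbit of edges suffices, since we may contract to a tree outside $\X$.

\begin{theorem}\label{th:closure}
For every group $G$ and every irreducible $\X$, the closure $\overline\X$ is contractible. If $G$ is finitely generated, so is $\overline\X/\R^+$.
\end{theorem}

\begin{proof}
Let $S\in\X$ be reduced. We look for an edge $e$ with a continuous choice $c_T\in T_{G_e}$ on $\overline\X$. Proposition \ref{pr:edge} provides one unless all edges are ascending. In that case $S/G$ is a rose, with at least two petals by irreducibility. Represent the petals by edges $e_i=[v,t_iv]$ with $G_{e_i}=G_v$.

If $G_v=t_iG_vt_i^{-1}$ for all $i$, then $G_v$ is normal. It acts trivially on every tree of $\overline\X$, and $G/G_v$ is a free group of finite rank acting freely on $S$. So $\X$ is the unnormalized Outer space of this free group, and the theorem is known; it is a case of \cite[Theorem 6.1(3)]{GL}, recalled in the introduction.

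Otherwise we may pick $g\in G_{t_1v}\setminus G_v$. Put $h=t_2gt_2^{-1}$. The path $t_1v,\,v,\,t_2v,\,t_2t_1v$ is a segment, since consecutive edges lie in different orbits. The element $g$ fixes its first vertex but not its second, and $h$ fixes its last vertex but not its third. So $S_g\cap S_h=\emptyset$. The group $G_v$ fixes the whole segment, so Lemma \ref{lm:bridge} applies with $C=G_v=G_{e_1}$. We take $e=e_1$.

Given $e$ and $c_T$, let $\bar S$ be obtained from $S$ by collapsing all other orbits of edges, and scale it so that $e$ has length one. For $T\in\overline\X$, glue copies of $T$ over $\bar S$ with $a_e=a_{\bar e}=c_T$ and $\ell_e=0$, while $R_e$ decreases from $\infty$ to $0$. Then, for $\tau\in[0,1]$, glue copies of the rescaled tree $(1-\tau)T$ with $R_e=0$ and $\ell_e=\tau$. Each tree so obtained maps equivariantly to $T$ or to $\bar S$, so it has a hyperbolic element. By Proposition \ref{pr:continuity}, the minimal subtrees give a homotopy from the inclusion of $\overline\X$ to the constant map $\bar S$. By Lemma \ref{lm:inX}, the homotopy takes values in $\X$ when $T\in\X$ and the time is not the final one. These parameters are dense, so all its values lie in $\overline\X$.

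If $P$ is a finite generating set of $G$, the function $\sum_{g\in P}d(c_T,gc_T)$ is positive, continuous and homogeneous on $\overline\X$. So $\overline\X/\R^+$ is homeomorphic to a retract of $\overline\X$.
\end{proof}

Guirardel and Levitt \cite[Section 8]{GL} studied fixed sets of finitely generated subgroups of $\Out(G)$ by identifying them with deformation spaces of larger groups. With Theorem \ref{th:contractible}, their idea applies to every subgroup.

\begin{corollary}\label{cor:fixed}
Let $\A$ be the class of all subgroups, and let $Q$ be any subgroup of $\Out(G)$ preserving $\D$. Then the fixed set $\D^Q$ is empty or contractible in the Gromov topology.
\end{corollary}

\begin{proof}
An automorphism cannot rescale a $G$--tree by a factor other than one, because it preserves the least positive translation length. So $\D^Q=\X^Q/\R^+$. Let $\widehat G\le\Aut(G)$ be the preimage of $Q$. For $T\in\X^Q$, each $\alpha\in\widehat G$ is realized by an $\alpha$--equivariant isometry of $T$. This isometry sends $b_T=p_{T_g}(h^+)$ to $p_{T_{\alpha(g)}}(\alpha(h)^+)$, so it is unique. Thus $T$ becomes a $\widehat G$--tree.

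A $G$--equivariant quasi-isometry $T\to T'$ between trees of $\X^Q$ sends centers of ideal triangles uniformly close to centers. It therefore sends $\alpha b_T$ uniformly close to $\alpha b_{T'}$. Hence $T$ and $T'$ lie in the same unnormalized deformation space $\widehat\X$ of $\widehat G$. Conversely, let $G$ act on a tree of $\widehat\X$ through its inner automorphisms. The minimal $G$--subtree is $\widehat G$--invariant, so it is the whole tree. The action has the required elliptic subgroups, is cocompact as in Lemma \ref{lm:inX}, and is fixed by $Q$. So $\X^Q=\widehat\X$ if $\X^Q$ is nonempty. By Lemma \ref{lm:base}, each $d(b_T,\alpha b_T)$ is continuous on $\X$, so the two topologies agree by \eqref{eq:embed}. Apply Theorem \ref{th:contractible} to $\widehat G$.
\end{proof}

\section{Local contractions}\label{sc:local}

From now on $G$ is countable. By \eqref{eq:embed}, the space $\X$ is then separable and metrizable.

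Call a family of trees of $\X$ \emph{fine} if $d(o,T_H)$ is continuous for every elliptic subgroup $H$. Since $d(go,T_H)=d(o,T_{g^{-1}Hg})$, Lemma \ref{lm:sections}(b) then applies to $A=T_H$. So in a fine family, distances and projections to fixed sets are continuous. The \emph{fine topology} on $\X$ is generated by the Gromov topology and the functions $d(b_T,T_H)$. The trees $(T,b_T)$ form a fine family over $\X$ with this topology, and every fine family defines a finely continuous map to $\X$. Words such as ``neighborhood'' and ``converges'' will still refer to the Gromov topology.

\begin{lemma}\label{lm:fine}
Let $S\in\X$. Given continuous gluing data over $S$ for a fine family, the map $z\mapsto(Y_z)_{\min}$ is finely continuous.
\end{lemma}

\begin{proof}
Fix a vertex $v$ of $S$ and an elliptic subgroup $H$. Let $w=p_{S_H}(v)$, and let $n^w$ be the projection of $o^v$ to $T^w$. We claim that
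\[
d(o^v,Y_H)=d(o^v,n^w)+d(n,T_H).
\]
By \eqref{eq:basic}, $d(n^w,Y_H)=d(n,T_H)$, which settles the case $v=w$. Otherwise choose $h\in H$ moving the last edge of $[v,w]$. Then $w\in[v,hv]$, so $[o^v,ho^v]$ meets $T^w$ by \eqref{eq:between}. This segment therefore contains $n^w$ and $hn^w$, and its midpoint lies between them. The midpoint is the projection of $o^v$ to $Y_h\supset Y_H$. So every segment from $o^v$ to $Y_H$ passes through $n^w$, and the claim follows.

By Proposition \ref{pr:continuity}, $d(o^v,Y_H)$ is continuous. By \eqref{eq:basic}, distances to fixed sets may be computed in any invariant subtree containing the point. Apply Lemma \ref{lm:sections}(b) to the family of convex hulls of $Go^v$. It shows that the minimal subtrees, based at the projection of $o^v$ to the axis of a fixed hyperbolic element, form a fine family.
\end{proof}

\begin{proposition}\label{pr:local}
Let $S\in\X$ be any tree and $U$ a neighborhood of $S$. There is a neighborhood $V\subset U$ of $S$ such that the inclusion $V\to U$ is null-homotopic in the fine topology.
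\end{proposition}

\begin{proof}
Let $V_0$ be a set of representatives of the orbits of vertices of $S$, and let $\Omega=G\times V_0$. For $\omega=(g,v)$ write $\bar\omega=gv$. By Lemma \ref{lm:sections}(a), there are continuous sections $x_\omega$ of the family $(T,b_T)$, for the Gromov topology, with $x_{g\omega}=gx_\omega$ and $x_\omega=\bar\omega$ in $S$. Thus
\begin{equation}\label{eq:conv}
d(x_\omega,x_{\omega'})\to d_S(\bar\omega,\bar\omega')\quad\text{as }T\to S.
\end{equation}
The point $x_\omega$ need not be fixed by $G_{\bar\omega}$, or even be close to the fixed set. For $s\in[0,\infty]$ let
\[
x_{\omega,s}=\bigl[x_\omega,\,p_{T_{G_{\bar\omega}}}(x_\omega)\bigr]_s .
\]

In each orbit of unoriented edges choose an edge $e$, running from $v$ to $v'$, and choose $\omega,\omega'\in\Omega$ over $v,v'$. We call $(g\omega,g\omega')$ a \emph{lift} of $ge$, and $(g\omega',g\omega)$ a lift of $g\bar e$. Put $F=T_{G_e}$ and
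\begin{gather*}
L=d(x_\omega,x_{\omega'}),\qquad r=d(x_\omega,F),\qquad r'=d(x_{\omega'},F),\qquad q=p_F(x_\omega),\qquad q'=p_F(x_{\omega'}),\\
\sigma=d([x_\omega,x_{\omega'}],F)=\tfrac12(r+r'-L)_+ .
\end{gather*}
If $\sigma>0$ then $q=q'$, and if $\sigma=0$ then $[q,q']\subset[x_\omega,x_{\omega'}]$. In both cases $[x_\omega,x_{\omega'}]$ and $[x_\omega,q]$ share an initial segment of length $r-\sigma$. Since $T_{G_v}\subset F$, the point $x_{\omega,s}$ travels along $[x_\omega,q]$ and then stays in $F$. In particular $d(x_{\omega,s},F)=(r-s)_+$. The same statements hold for $\omega'$.

We work in the neighborhood of $S$ on which $L>0$ for every $e$. All the numbers and sections above are finely continuous.

\medskip\emph{The homotopy.} We give gluing data over $S$ for the chosen edges, in four steps, and extend them equivariantly.
\begin{enumerate}
\item Let $a_e=a_{\bar e}=q$ and $\ell_e=0$. Decrease $R_e-\sigma$ from $\infty$ to $0$.
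\item Keep $R_e=\sigma$ and $a_e=q$. Move $a_{\bar e}$ linearly from $q$ to $q'$, with $\ell_e=d(a_e,a_{\bar e})$. Nothing moves if $\sigma>0$.
\item For $s$ increasing from $0$ to $\infty$, let
\[
a_e=p_F(x_{\omega,s}),\quad a_{\bar e}=p_F(x_{\omega',s}),\quad R_e=(\sigma-s)_+,\quad \ell_e=\bigl(L-(r-s)_+-(r'-s)_+\bigr)_+ .
\]
\item Keep $a_e$, $a_{\bar e}$ and $R_e=0$ fixed. Change $\ell_e$ linearly from $L$ to $|e|$.
\end{enumerate}
We check that Step 3 gives gluing data. If $s<\sigma$, then $a_e=a_{\bar e}=q$ and $\ell_e=0$. If $s=\sigma$, then $a_e=q$, $a_{\bar e}=q'$, $R_e=0$ and $\ell_e=d(q,q')$. If $s>\sigma$, then $R_e=0$. In this last case $(r-s)_++(r'-s)_+$ is either zero or strictly less than $(r-\sigma)+(r'-\sigma)\le L$, so $\ell_e>0$.

The steps fit together. At $s=\infty$, all the points $a_e$ for edges leaving a given vertex $v$ coincide, since the points $x_\omega$ over $v$ form a single $G_v$--orbit. So $Y_{\min}$ is then the tree $S$ with edge lengths $L$, and at the end of Step 4 it is $S$. By Lemmas \ref{lm:inX} and \ref{lm:fine}, we have a finely continuous homotopy in $\X$ from the inclusion to the constant map $S$.

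\medskip\emph{The tracks are small.} It remains to show that $Y_{\min}\to S$ along any sequence of trees $T\to S$ and any sequence of times. We may assume that all the times belong to the same step. Step 4 is clear, as $L\to|e|$. In the other steps put $y_\omega=(x_{\omega,s})^{\bar\omega}\in Y$, where $s=0$ in Steps 1 and 2. By Lemma \ref{lm:gromov}(a), it suffices to prove that
\begin{equation}\label{eq:goal}
d(y_\alpha,y_\beta)\to d_S(\bar\alpha,\bar\beta)\qquad\text{for all }\alpha,\beta\in\Omega.
\end{equation}
We use two facts:
\begin{itemize}
\item[(a)] if $\bar\alpha=\bar\beta$, then $d(y_\alpha,y_\beta)\le d(x_\alpha,x_\beta)$;
\item[(b)] if $(\omega,\omega')$ is a lift of an edge, then $d(y_\omega,y_{\omega'})=L$.
\end{itemize}
Fact (a) holds because moving towards a subtree is $1$--Lipschitz. Fact (b) holds in Step 1 because the ball meets $[x_\omega,x_{\omega'}]$. It holds in Step 2 because either nothing moves or $a_e,a_{\bar e}$ lie in this order on that segment. In Step 3 with $s\ge\sigma$, the distance is $(r-s)_++\ell_e+(r'-s)_+=L$. In Step 3 with $s<\sigma$, the points $x_{\omega,s}$ and $x_{\omega',s}$ have the same projection to the ball, and lie at distances $r-\sigma$ and $r'-\sigma$ from it. These add up to $L$.

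Let $e_1\cdots e_k$ be the segment from $\bar\alpha$ to $\bar\beta$, and choose a lift $(\alpha_j,\beta_j)$ of each $e_j$. Consider the chain
\[
y_\alpha,\ y_{\alpha_1},\ y_{\beta_1},\ y_{\alpha_2},\ \dots,\ y_{\beta_k},\ y_\beta .
\]
By (a), (b) and \eqref{eq:conv}, the distances $d(y_{\alpha_j},y_{\beta_j})$ tend to $|e_j|$ and the other consecutive distances tend to zero. This gives the upper bound in \eqref{eq:goal}. In Steps 1 and 2 the map $Y\to T$ is $1$--Lipschitz and sends $y_\omega$ to $x_\omega$, which gives the lower bound.

In Step 3 we show that the chain has little backtracking. For a lift $(\omega,\omega')$ of an edge leaving $v$, formula \eqref{eq:transfer} and fact (b) show that the projection of $y_{\omega'}$ to $T^v$ is at distance $L-u$ from $y_{\omega'}$ and at distance $u$ from $y_\omega$, where
\[
u=(r-s)_+-(\sigma-s)_+\le r-\sigma .
\]
Consider two consecutive edges of the segment, say $e_1$ and $e_2$, meeting at $v$. Let $L_1,u_1$ and $L_2,u_2$ be these numbers for the lifts $(\beta_1,\alpha_1)$ and $(\alpha_2,\beta_2)$. Put $\mu=\min\{u_1,u_2\}$ and $\epsilon=d(x_{\beta_1},x_{\alpha_2})$. By \eqref{eq:between}, the segment $[y_{\alpha_1},y_{\beta_2}]$ passes through the projections of its endpoints to $T^v$. By (a), these projections are at least $|u_1-u_2|-\epsilon$ apart. Hence
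\[
d(y_{\alpha_1},y_{\beta_2})\ge L_1+L_2-2\mu-\epsilon .
\]
On the other hand, the bound $u\le r-\sigma$ shows that $x_{\beta_1,\mu}$ lies on $[x_{\beta_1},x_{\alpha_1}]$ and $x_{\alpha_2,\mu}$ lies on $[x_{\alpha_2},x_{\beta_2}]$, each at distance $\mu$ from the first endpoint. These two points are at most $\epsilon$ apart, so
\[
d(x_{\alpha_1},x_{\beta_2})\le L_1+L_2-2\mu+\epsilon .
\]
Therefore $d(y_{\alpha_1},y_{\beta_2})\ge d(x_{\alpha_1},x_{\beta_2})-2\epsilon$, and the right side tends to $|e_1|+|e_2|$.

So the overlaps of consecutive segments $[y_{\alpha_j},y_{\alpha_{j+1}}]$, where $\alpha_{k+1}=\beta$, tend to zero, while their lengths have the positive limits $|e_j|$. In a tree, once all overlaps are less than half the shortest length, the distance between the ends of such a chain is the sum of the lengths minus twice the sum of the overlaps. This proves \eqref{eq:goal}.
\end{proof}

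\section{Deformation spaces are absolute retracts}\label{sc:AR}

Absolute retracts and absolute neighborhood retracts (ANRs) are taken in the class of metrizable spaces. A contractible ANR is an absolute retract, and so is any retract of an absolute retract \cite[Chapter III]{Hu}. We use Hanner's domination theorem \cite{Han}, \cite[Chapter IV, \S6]{Hu}:

\begin{quote}
\textsl{A metrizable space $M$ is an ANR if, for every open cover $\U$, there are a simplicial complex $K$ with the weak topology and maps $M\to K\to M$ whose composite is joined to the identity by a homotopy each track of which lies in a member of $\U$.}
\end{quote}

A separable metrizable space is \emph{countable-dimensional} if it is a countable union of zero-dimensional subspaces.

\begin{lemma}\label{lm:dim}
The space $\X$ is countable-dimensional.
\end{lemma}

\begin{proof}
The base point $b_T$ is a branch point. So the coordinates of $T$ under \eqref{eq:embed} are integer combinations of finitely many edge lengths, and span a finite-dimensional $\Q$--subspace of $\R$. Choose real numbers $\lambda_1,\lambda_2,\dots$ that are linearly independent over $\Q$. This subspace misses some $\lambda_n$, and hence the dense set $E_n=\lambda_n(\Q\setminus\{0\})$. Thus $\X$ is covered by the zero-dimensional spaces $(\R\setminus E_n)^G$.
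\end{proof}

\begin{lemma}\label{lm:nerve}
Let $M$ be countable-dimensional, and let a finer topology on $M$ be given. Suppose that every neighborhood $U$ of a point contains a neighborhood $V$ of that point such that $V\to U$ is null-homotopic in the finer topology. Then for every open cover $\U$ of $M$ there are a simplicial complex $K$ and continuous maps $\phi\colon M\to K$ and $\psi\colon K\to M$ such that, for every $x$, the points $x$ and $\psi\phi(x)$ lie in a common member of $\U$.
\end{lemma}

\begin{proof}
Put $\U_0=\U$. Using star refinements, choose open covers $\U_1,\U_2,\dots$ such that the star in $\U_n$ of each member of $\U_n$ is finely null-homotopic in some member of $\U_{n-1}$. In particular $\U_n$ refines $\U_{n-1}$.

Write $M=\bigcup_{n\ge1}M_n$ with $M_n$ zero-dimensional. Partition $M_n$ into relatively open sets $O$ refining $\U_n$. For a compatible metric $\rho$, the sets $\{x:\rho(x,O)<\rho(x,M_n\setminus O)\}$ are open in $M$ and pairwise disjoint. Intersecting them with members of $\U_n$, we get a collection $\V_n$ of disjoint open sets that refines $\U_n$ and covers $M_n$.

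Let $K$ be the nerve of the indexed cover $\bigsqcup_n\V_n$, and let $\phi\colon M\to K$ be given by a subordinate locally finite partition of unity. Say that the vertices coming from $\V_n$ have \emph{level} $n$. The vertices of a simplex have distinct levels. For each vertex $W$ of level $n$, fix $U_W\in\U_{n-1}$ and a finely continuous null-homotopy of the inclusion,
\[
h_W\colon\St(W,\U_n)\times[0,1]\to U_W .
\]

We define $\psi$ by induction on dimension, so that on each simplex it is finely continuous and takes values in $U_W$, where $W$ is the vertex of lowest level. Send a vertex $W$ to the constant value of $h_W(\,\cdot\,,1)$. Let $\Delta$ be a simplex whose lowest vertex $W$ has level $n$. Let $\Delta'$ be the opposite face, with lowest vertex $W'$. The set $U_{W'}$ lies in a member of $\U_n$, because $W'$ has level greater than $n$. It meets $W$, because it contains $W'$. So $\psi(\Delta')\subset\St(W,\U_n)$, and we may put
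\[
\psi\bigl((1-t)y+tW\bigr)=h_W(\psi(y),t)\qquad(y\in\Delta',\ 0\le t\le1).
\]
This agrees with the definition on the faces of $\Delta$.

Finally, $\phi(x)$ lies in a simplex all of whose vertices contain $x$. If $W$ is the lowest of them, then $x$ and $\psi\phi(x)$ both lie in $U_W$.
\end{proof}

\begin{theorem}\label{th:AR}
For every countable group $G$, the spaces $\X$ and $\D$ are absolute retracts in the Gromov topology.
\end{theorem}

\begin{proof}
By Theorem \ref{th:contractible}, it suffices to show that $\X$ is an ANR. Let $\rho$ be a compatible metric on $\X$ and let $\U$ be an open cover. Choose a continuous function $\epsilon\colon\X\to(0,1]$ such that the ball of radius $\epsilon(T)$ about each $T$ lies in a member of $\U$.

The space $M=\X\times(0,1]$ is countable-dimensional by Lemma \ref{lm:dim}. By Proposition \ref{pr:local}, it satisfies the hypothesis of Lemma \ref{lm:nerve}, with the fine topology on the first factor. Apply that lemma to the cover of $M$ by those open sets whose projection to $\X$ has diameter less than the infimum of $t\epsilon(T)$ on the set. Composing with the projection to $\X$, we obtain a map $f\colon\X\times(0,1]\to\X$ that factors through a simplicial complex and satisfies
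\[
\rho\bigl(f(T,t),T\bigr)<t\,\epsilon(T).
\]
So $f$ extends continuously by $f(T,0)=T$. The extension is a homotopy from the identity to a map factoring through a simplicial complex, and each of its tracks lies in a member of $\U$. By Hanner's theorem, $\X$ is an ANR.
\end{proof}

\end{document}
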